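\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\um}{\,\mu\mathrm{m}}

\begin{document}

\title{Four-Electron Higgs Constraints in U(1) Extensions of the Standard Model with a Light Z$'$-Boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $U(1)$ extensions of the standard model with a light $Z'$ boson, the decay $h\to Z'Z'$ lowers the Higgs signal strengths. This limits the scalar mixing angle to $|\tan\theta_S|\lesssim 0.031\tan\beta$, where $\tan\beta$ is the ratio of the vacuum expectation values. We derive stronger bounds for $Z'$ masses between 10 and 100 MeV from a CMS search for Higgs decays into pseudoscalars that yield merged electron pairs. We account for the different spin and lifetime with two inequalities for the selection efficiency, which need no detector simulation. For proper decay lengths up to $10\um$ we find $|\tan\theta_S|\lesssim 0.0020\tan\beta/{\rm Br}(Z'\to e^+e^-)$ if the efficiency does not grow with the energy asymmetry of a pair. Without this hypothesis the coefficient is $0.0077$. We extend both bounds to longer lifetimes and arbitrary anomaly free charges. The first one excludes a benchmark point of the superweak model that the signal strengths allow.
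\end{abstract}

\maketitle

\section{Introduction}

A new $U(1)_z$ gauge symmetry broken by a complex singlet adds two bosons to the standard model (SM), a vector $Z'$ and a scalar $s$. The scalar mixes with the Higgs boson $h$ by an angle $\theta_S$, which also sets the rate for producing $s$ at the LHC. If the $Z'$ is light, the same mixing induces the decay $h\to Z'Z'$ \cite{Gopalakrishna,Curtin}. At a fixed symmetry breaking scale its width stays finite however small the gauge coupling is.

P\'eli and Tr\'ocs\'anyi \cite{PT} used the effect of this decay on the $h\to ZZ^*$ signal strength to exclude part of the plane of $\theta_S$ and $\tan\beta$. Their main example is the superweak extension of the SM (SWSM) \cite{SWSM}, where dark matter freeze-out points to a $Z'$ mass between about $10\MeV$ and the pion mass \cite{Iwamoto}. The same argument applied to the inclusive signal strength gives a somewhat stronger bound \cite{Biekotter,Ferber}. All such bounds rely on a deficit of ordinary Higgs decays, so they still permit ${\rm Br}(h\to Z'Z')$ of up to about $7\%$.

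Looking for the decay products of the $Z'$ can be much more sensitive. Above the dimuon threshold this is well established \cite{Curtin,Deppisch,CMS4mu}. Below it the $Z'$ gives a nearly collinear $e^+e^-$ pair, often after a flight of centimeters. ATLAS has searched for such pairs from promptly decaying dark photons \cite{ATLASprompt}. Its electron channel has 351 events for $303\pm33$ expected, which leaves room for about a hundred signal events. ATLAS has also searched for decays far from the beam \cite{ATLASdisplaced}.

More recently, CMS has set limits on $h\to AA\to4e$ for a pseudoscalar $A$ with mass between 10 and $100\MeV$ and a finite lifetime \cite{CMS4e}. These reach branching ratios of order $10^{-5}$, or five to ten events. They do not apply directly to a $Z'$, which is polarized, also decays invisibly, and may live longer. We are not aware of an earlier translation to a vector boson.

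In this work we carry out the translation analytically. Reweighting events to another lifetime is standard and is used in Ref.~\cite{CMS4e}. The asymptotic $\tau^{-2}$ decrease of the efficiency for two long-lived particles is also familiar. Our contribution is a pair of lower bounds on the reweighted efficiency that cover spin and lifetime together and do not require the events, and the exclusion bounds on $\theta_S$ that follow from them. The main result is Eq.~\eqref{eq:main}. We work at tree level, and all numbers follow from the displayed formulas and the quoted inputs.

\section{Scalar and gauge sectors}

We use the model and notation of Refs.~\cite{PT,PTgauge}. The doublet $\phi$ and the singlet $\chi$ have vacuum expectation values $v=246.22\GeV$ and $w=v\tan\beta$. The Higgs boson is $h={\rm c}_Sh'-{\rm s}_Ss'$, where $h'$ and $s'$ are the real fluctuations of $\phi$ and $\chi$, and ${\rm c}_S=\cos\theta_S$, ${\rm s}_S=\sin\theta_S$. The couplings of $h$ to SM particles are ${\rm c}_S$ times their SM values.

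With the normalization $z_\chi=-1$, anomaly cancellation and the Yukawa terms leave two free charges. These are $z_\phi$ and the charge $z_N$ of the heavy neutral leptons (HNLs). We absorb kinetic mixing into $z_\phi$. For $M_{Z'}\ll M_Z$ and a $Z$--$Z'$ mixing angle $|\theta_Z|\lesssim10^{-3}$, the mass is $M_{Z'}=g_zw$. The $Z'$ then has vector couplings $g_zq_f$ to the fermions, with \cite{PTgauge}
\be
q_\nu=z_N\,,\qquad q_e=z_N-2z_\phi\cos^2\theta_W\,.
\ee
The SWSM has $z_\phi=1$ and $z_N=1/2$, so $q_e=-1.04$ for $\cos^2\theta_W=0.77$. A dark photon with kinetic mixing $\varepsilon_{\rm mix}$ has $z_N=0$ and $g_z|q_e|=e\,\varepsilon_{\rm mix}$.

Throughout we take
\be
10\MeV\le M_{Z'}\le100\MeV\,.
\label{eq:range}
\ee
We also take $M_s$ outside the interval $100$--$180\GeV$, in which CMS fits the four-electron mass spectrum.

\section{Production and decay of $Z'$ pairs}

\subsection{Decay of the Higgs boson}

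The $hZ'Z'$ vertex is $-2{\rm i}\,{\rm s}_SM_{Z'}^2g^{\mu\nu}/w$. It gives the known width \cite{PT}
\be
\Gamma(h\to Z'Z')=K\,\frac{{\rm s}_S^2}{\tan^2\beta}\,\Gamma_h^{\rm SM}\,,\qquad
K=\frac{M_h^3}{32\pi v^2\,\Gamma_h^{\rm SM}}=78.74\,,
\label{eq:K}
\ee
for $M_h=125\GeV$ and $\Gamma_h^{\rm SM}=4.07\MeV$. Every Higgs production cross section is ${\rm c}_S^2$ times the SM one, with unchanged kinematics. The rate of $Z'$ pairs, normalized to SM Higgs production, is therefore
\be
R={\rm c}_S^2\,\frac{\Gamma(h\to Z'Z')}{\Gamma_h}\,.
\label{eq:R}
\ee

The amplitude is proportional to the product of the two polarization vectors. This product has modulus $M_h^2/(2M_{Z'}^2)-1$ for two longitudinal bosons and modulus 1 for two transverse ones of equal helicity. Up to amplitudes of relative size $10^{-6}$, the pair is thus in a product state of two helicity zero bosons, and the two decays are independent. The boost to the laboratory rotates the helicity axis by an angle of order $M_{Z'}/M_h$, which we neglect.

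\subsection{Decay channels of the $Z'$ boson}

In the range \eqref{eq:range} the open channels are electrons, active neutrinos and sufficiently light Majorana HNLs. The electronic width and branching ratio are
\be
\Gamma_{ee}=\frac{q_e^2M_{Z'}^3}{12\pi w^2}\,,\qquad
B_{ee}=\frac{q_e^2}{q_e^2+\frac12z_N^2(3+n)}\,,
\ee
where $n=\sum_i(1-4m_{N_i}^2/M_{Z'}^2)^{3/2}$ runs over the accessible HNLs. It is convenient to express $\Gamma_{ee}$ as a length,
\be
\ell_{ee}=\frac{\hbar c}{\Gamma_{ee}}
=0.451\um\times\frac{\tan^2\beta}{q_e^2}\left(\frac{100\MeV}{M_{Z'}}\right)^{3}.
\label{eq:ell}
\ee
The proper decay length is $c\tau=B_{ee}\,\ell_{ee}$.

Let $\vartheta$ be the angle between the electron and the helicity axis in the $Z'$ rest frame, and let $\beta_e=(1-4m_e^2/M_{Z'}^2)^{1/2}$. For lepton momenta $p$, $p'$ and the longitudinal polarization vector $e_L$, the squared amplitude summed over spins is proportional to
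\be
2(p\cdot e_L)(p'\cdot e_L)+p\cdot p'+m_e^2=\tfrac12M_{Z'}^2\bigl(1-\beta_e^2\cos^2\vartheta\bigr)\,.
\ee
Hence $x=|\cos\vartheta|\in[0,1]$ has the probability density
\be
r(x)=\frac{1-\beta_e^2x^2}{1-\beta_e^2/3}\,.
\label{eq:r}
\ee
For a pseudoscalar $x$ is uniformly distributed. In both cases the softer lepton carries the fraction $(1-\beta_ex)/2$ of the parent momentum, up to a momentum of order $M_{Z'}$. Thus $x$ measures the energy asymmetry of the pair.

\section{Implementation}

\subsection{Experimental input}
\label{sect:input}

The CMS search \cite{CMS4e} uses $138\,{\rm fb}^{-1}$ at 13 TeV, which corresponds to $N_h\le7.7\cdot10^6$ SM Higgs bosons \cite{YR4}. The signal is modeled in gluon fusion. An event must contain two merged pairs. Each pair consists of two tracks with transverse momentum above $p_0=5\GeV$, matched to one calorimeter cluster and passing further identification criteria. The signal is a peak at $M_h$ in the invariant mass of the two pairs.

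We denote by $B_0(M,\tau_0)$ the observed 95\% confidence level (C.L.) limit on ${\rm Br}(h\to AA\to4e)$ for mass $M$ and lifetime $\tau_0$. CMS quotes
\be
B_0=4.6\cdot10^{-5}\qquad\text{for }M=20\MeV,\ c\tau_0=10\um\,.
\label{eq:point}
\ee
For other masses we use a generous envelope instead of the tabulated values. Figure 2 of Ref.~\cite{CMS4e} displays the limits for $c\tau_0=1\um$ and $10\um$ over the whole mass range, on linear scales reaching $1\cdot10^{-4}$ and $2\cdot10^{-4}$. The text reports limits as low as ${\cal O}(10^{-5})$ for decay lengths between 0 and $10\um$, with a sensitivity that deteriorates at longer lifetimes. We choose a value above both plot ranges,
\be
B_0\le2.5\cdot10^{-4}\qquad\text{for }10\MeV\le M\le100\MeV,\ c\tau_0\le10\um\,.
\label{eq:envelope}
\ee
Our formulas hold for any $B_0(M,\tau_0)$, so the tabulated limits can be inserted directly.

As is customary in reinterpretations, we read $B_0$ as a limit
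\be
N_0=N_hB_0\,\epsilon_0
\label{eq:N0}
\ee
on the number of selected signal events, where $\epsilon_0$ is the selection efficiency for the pseudoscalar. This neglects any change in the shape of the peak, which is built from the cluster energies and lies at $M_h$ for both signals. It also keeps the background from converted $h\to\gamma\gamma$ decays at the value used by CMS.

We need one crude fact about $\epsilon_0$. A background free search that observes no event excludes three signal events at 95\% C.L., and the present search has a sizeable background. We therefore take $N_0\ge3$, which is below the five to ten events quoted by CMS. This gives
\be
\epsilon_0\ge\frac{3}{N_hB_0}\,.
\label{eq:eps0}
\ee

\subsection{Reweighting of spin and lifetime}

We compare the $Z'$ signal with a pseudoscalar signal of the same mass and of lifetime $\tau_0\le\tau$, and set $y=\tau_0/\tau\le1$. An event is specified by the production and decay kinematics of the Higgs boson, the decay angles of the two light bosons, and their proper decay times $t_1,t_2$. These variables fix the momenta and production points of all particles. The probability $a\in[0,1]$ that an event is selected is therefore the same function for both signals.

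Let $\langle\cdot\rangle$ denote the average over pseudoscalar events before any selection, so that $\epsilon_0=\langle a\rangle$. In this average the $x_i$ are uniform and the $t_i$ are exponential with mean $\tau_0$. They are independent of each other and of all remaining variables. The $Z'$ events differ only in the distributions of these four quantities. Their efficiency is
\be
\epsilon=\langle aW\rangle\,,\qquad
W=r(x_1)\,r(x_2)\;y^2\exp\left[(1-y)\frac{t_1+t_2}{\tau_0}\right].
\label{eq:W}
\ee
We now show in two ways that
\be
\epsilon\ge\eta\,y^2\epsilon_0
\label{eq:eta}
\ee
with an explicit factor $\eta$.

\subsection{Monotonic efficiency}

Let $\bar a(x_1,x_2)$ be the pseudoscalar efficiency at fixed asymmetries. We call \emph{case M} the hypothesis that $\bar a$ does not increase with either argument. The track threshold and the matching of both tracks to one cluster act in this direction, because an asymmetric pair has a softer track and a wider opening angle. We cannot verify the hypothesis for the complete selection, which includes a multivariate classifier.

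The exponential in Eq.~\eqref{eq:W} is at least one, so
\be
\epsilon\ge y^2\int_0^1\!dx_1\int_0^1\!dx_2\;\bar a(x_1,x_2)\,r(x_1)\,r(x_2)\,.
\ee
The function $r$ decreases and integrates to one. Any non-increasing $g$ therefore obeys Chebyshev's inequality,
\be
\int_0^1\!g\,r\,dx-\int_0^1\!g\,dx
=\frac12\int_0^1\!dx\int_0^1\!dx'\,[g(x)-g(x')]\,[r(x)-r(x')]\ge0\,.
\ee
We apply it first in $x_1$ at fixed $x_2$, and then to the non-increasing function $g(x_2)=\int_0^1\bar a\,dx_1$. The result is $\epsilon\ge y^2\epsilon_0$, that is,
\be
\eta_{\rm M}=1\,.
\label{eq:etaM}
\ee

\subsection{Arbitrary efficiency}

In \emph{case W}, the worst case, we allow $a$ to depend on angles, momenta and decay times in any way. We only use that the four leptons pass the track threshold, neglecting the momentum resolution. This means $a\le\Theta_1\Theta_2$, where
\be
\Theta_i=\begin{cases}1&\text{if }\beta_ex_i\le1-2/k_i\,,\\0&\text{otherwise,}\end{cases}
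\qquad k_i=\frac{p_{Ti}}{p_0}\,,
\ee
and $p_{Ti}$ is the transverse momentum of the $i$th light boson.

The weight $r$ is small only for very asymmetric pairs. Such pairs pass the threshold only if the Higgs boson has a large transverse momentum, which is rare. To quantify this we use H\"older's inequality,
\be
\epsilon_0=\bigl\langle(aW)^{3/4}(aW^{-3})^{1/4}\bigr\rangle
\le\epsilon^{3/4}\,\bigl\langle\Theta_1\Theta_2W^{-3}\bigr\rangle^{1/4}.
\label{eq:holder}
\ee
Each decay time contributes $\langle e^{-3(1-y)t/\tau_0}\rangle=1/(4-3y)$ to the last average. Hence
\be
\bigl\langle\Theta_1\Theta_2W^{-3}\bigr\rangle=\frac{\Lambda}{y^6(4-3y)^2}\,,\qquad
\Lambda=\left\langle\frac{\Theta_1\Theta_2}{r(x_1)^3\,r(x_2)^3}\right\rangle,
\ee
and Eq.~\eqref{eq:holder} becomes
\be
\epsilon\ge(4-3y)^{2/3}\left(\frac{\epsilon_0}{\Lambda}\right)^{1/3}y^2\epsilon_0\,.
\label{eq:worst}
\ee

It remains to bound $\Lambda$. The angular integral for one boson vanishes if $k<2$. For $k\ge2$ we substitute $\beta_ex=\tanh\zeta$. The threshold becomes $e^{2\zeta}\le j$ with $j=k-1$, and
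\begin{align}
\int_0^1\frac{\Theta\,dx}{r(x)^3}
&\le\frac{(1-\beta_e^2/3)^3}{\beta_e}\int_0^{\frac12\ln j}\cosh^4\zeta\,d\zeta\nonumber\\
&=\frac{(1-\beta_e^2/3)^3}{64\,\beta_e}\left[j^2-j^{-2}+8\bigl(j-j^{-1}\bigr)+12\ln j\right].
\end{align}
For $M_{Z'}\ge10\MeV$ we have $\beta_e^2\ge0.9895$, so $(1-\beta_e^2/3)^3/\beta_e\le0.303$. The function $12\ln j-j$ is largest at $j=12$, where it is below 18. The square bracket is therefore at most $j^2+9j+18\le(j+9/2)^2$, which gives
\be
\int_0^1\frac{\Theta\,dx}{r(x)^3}\le0.303\left(\frac{k+7/2}{8}\right)^2.
\ee

Let $q_T$ be the transverse momentum of the Higgs boson and $m_T=(M_h^2+q_T^2)^{1/2}$. After a boost along the beam that removes its longitudinal momentum, its energy is $m_T$. Energy conservation then gives $p_{T1}+p_{T2}\le m_T$. By the inequality of the arithmetic and geometric means,
\be
\Lambda\le0.303^2\left\langle\left(\frac{m_T+7p_0}{16p_0}\right)^4\right\rangle
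\le1.47\,\langle f\rangle\,,\qquad
f=\left(\frac{m_T+35\GeV}{160\GeV}\right)^4.
\ee

The average of $f$ depends only on the SM Higgs spectrum. In gluon fusion, the fractions of events with $q_T$ above 60, 120, 200, 300 and $450\GeV$ are approximately 0.20, 0.06, 0.013, 0.003 and 0.0005. Beyond $450\GeV$ the fraction falls faster than $q_T^{-5}$ \cite{YR4,Becker,ATLASnature}. At these five momenta $f$ equals 1.39, 2.87, 8.21, 25.6 and 97. Since $f/q_T^4$ decreases, the mean of $f$ above $450\GeV$ is at most $5\cdot97=485$. Evaluating $f$ at the upper edge of every other interval overestimates $\langle f\rangle$ as
\be
0.80\cdot1.39+0.14\cdot2.87+0.047\cdot8.21+0.010\cdot25.6+0.0025\cdot97+0.0005\cdot485=2.64\,.
\ee
We use $\langle f\rangle\le3$, so $\Lambda\le4.41$. The bound on $\tan\theta_S$ depends on the sixth root of this number, and doubling it would cost only 12\%.

Inserting this value and Eq.~\eqref{eq:eps0} into Eq.~\eqref{eq:worst}, we obtain Eq.~\eqref{eq:eta} with
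\be
\eta_{\rm W}=(4-3y)^{2/3}\left(\frac{8.8\cdot10^{-8}}{B_0}\right)^{1/3}.
\label{eq:etaW}
\ee
The second factor is $0.070$ for the envelope \eqref{eq:envelope} and $0.124$ for the limit \eqref{eq:point}.

\section{Signal strengths}

Every SM final state of the Higgs boson has the same signal strength,
\be
\mu=\frac{{\rm c}_S^4\,\Gamma_h^{\rm SM}}{\Gamma_h}
\le\frac{1}{\bigl(1+\tan^2\theta_S\bigr)\bigl(1+K\tan^2\theta_S/\tan^2\beta\bigr)}\,,
\label{eq:mu}
\ee
with equality if $Z'Z'$ is the only new channel. Reference~\cite{PT} compares this with the ATLAS result $\mu_{ZZ}=1.04\pm0.09$ \cite{ATLASnature}. At two standard deviations $\mu\ge0.86$, which gives $|\tan\theta_S|\le0.046\tan\beta$.

The inclusive signal strength is measured in SM final states, so it also obeys Eq.~\eqref{eq:mu} \cite{Biekotter,Ferber}. The limit of Ref.~\cite{Ferber} corresponds to $\mu\ge0.93$, or
\be
|\tan\theta_S|\le0.031\tan\beta\,.
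\label{eq:old}
\ee
The latest ATLAS combination, $\mu=0.990^{+0.053}_{-0.052}$ \cite{ATLAS2026}, has a lower central value and does not strengthen this. Neither does the limit of $0.107$ on the invisible branching ratio \cite{ATLASinv}. We therefore use $\mu\ge0.93$ as the reference for comparisons.

We now turn to the four-electron channel. The expected number of selected $Z'$ events is $N_hR\,B_{ee}^2\,\epsilon$, and it must not exceed $N_0$. Equations~\eqref{eq:N0} and \eqref{eq:eta}, together with $yB_{ee}=c\tau_0/\ell_{ee}$, give
\be
R\le\frac{B_0(M_{Z'},\tau_0)}{\eta}\left(\frac{\ell_{ee}}{c\tau_0}\right)^2
\qquad\text{for every }\tau_0\le\tau\,.
\label{eq:Rbound}
\ee
The last factor contains only the electronic width. Invisible decays lower $B_{ee}$, but they also shorten the lifetime, and the two effects cancel in this factor.

Dividing Eq.~\eqref{eq:R} by the equality in Eq.~\eqref{eq:mu} and using Eq.~\eqref{eq:K}, we find that the total Higgs width cancels,
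\be
\frac{R}{\mu}=K\,\frac{\tan^2\theta_S}{\tan^2\beta}\,.
\ee
This relation remains valid when $h\to ss$ or decays into HNLs are open. If $\mu\ge\mu_{\min}$, we arrive at
\be
\boxed{\;|\tan\theta_S|\le\tan\beta\;\frac{\ell_{ee}}{c\tau_0}\,
\sqrt{\frac{B_0(M_{Z'},\tau_0)}{\eta\,K\,\mu_{\min}}}\qquad(\tau_0\le\tau)\;}
\label{eq:main}
\ee
with $\eta$ from Eq.~\eqref{eq:etaM} or Eq.~\eqref{eq:etaW}. The bound does not depend on $M_s$.

Merged pairs may be mistaken for photons, so we take $\mu_{\min}$ from the $ZZ^*$ channel alone. We use $\mu_{\min}=0.77$, three standard deviations below the ATLAS value. This second measurement then lowers the confidence level by less than 0.2 percentage points.

\section{Benchmarks and exclusion bounds}

The ratio $B_0/\eta$ increases with $B_0$ in both cases, so we may replace $B_0$ by the envelope \eqref{eq:envelope}. Choosing $c\tau_0=\min(c\tau,10\um)$, we obtain for the whole range \eqref{eq:range}
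\be
|\tan\theta_S|\le C\,\tan\beta\;\max\left\{\frac1{B_{ee}},\,\frac{\ell_{ee}}{10\um}\right\},
\label{eq:numeric}
\ee
where
\be
C_{\rm M}=2.04\cdot10^{-3}\,,\qquad C_{\rm W}=\frac{7.7\cdot10^{-3}}{(4-3y)^{1/3}}\,.
\ee
For $M_{Z'}=20\MeV$ and $c\tau\ge10\um$, the limit \eqref{eq:point} gives the smaller coefficients
\be
C_{\rm M}=8.8\cdot10^{-4}\,,\qquad C_{\rm W}=\frac{2.5\cdot10^{-3}}{(4-3y)^{1/3}}\,.
\label{eq:C20}
\ee

{\bf Dark photon:} Here $B_{ee}=1$ and $\Gamma_{ee}=\alpha\,\varepsilon_{\rm mix}^2M_{Z'}/3$. The maximum in Eq.~\eqref{eq:numeric} is $\max\{1,\varepsilon_0^2/\varepsilon_{\rm mix}^2\}$, with
\be
\varepsilon_0=2.85\cdot10^{-4}\left(\frac{100\MeV}{M_{Z'}}\right)^{1/2}.
\ee
For $\varepsilon_{\rm mix}\ge\varepsilon_0$ the coefficient in Eq.~\eqref{eq:old} improves by a factor of 15 in case M and 4 in case W. At $M_{Z'}=20\MeV$ and $\varepsilon_{\rm mix}=\varepsilon_0$ the factors are 35 and 12. With the envelope, an improvement persists up to $c\tau\simeq150\um$ in case M and $60\um$ in case W.

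{\bf Superweak model:} We take one light HNL with $n=1$, so that $B_{ee}=0.684$. Table~\ref{tab:bounds} compares the bounds. At $M_{Z'}=91\MeV$ and $\tan\beta\le5$ the limit improves on the inclusive signal strength by a factor of about 9--10 in case M and about 2.5 in case W. The production cross section of $s$ is proportional to ${\rm s}_S^2$, so its largest allowed value falls by factors of about 80--100 and 6--7. At this mass the new bound is the stronger one up to $\tan\beta\simeq12$ in case M and $\tan\beta\simeq8$ in case W.

\begin{table}[t]
\caption{\label{tab:bounds}Upper limits on $|\tan\theta_S|$ in the SWSM. The column $\mu_{ZZ}$ evaluates the bound of Ref.~\cite{PT} as $\mu\ge0.86$ and $|\theta_S|\le0.27$. The next column uses $\mu\ge0.93$. Both use the full expression \eqref{eq:mu}. The last two columns follow from Eq.~\eqref{eq:numeric}, with the coefficients \eqref{eq:C20} at $20\MeV$. Constraints on the gauge sector alone \cite{PTgauge} must be imposed separately.}
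\begin{ruledtabular}
\begin{tabular}{ccccccc}
$M_{Z'}$ [MeV]&$\tan\beta$&$c\tau$ [$\mu$m]&$\mu_{ZZ}$&inclusive $\mu$&case W&case M\\
\hline
91&2&1.5&0.088&0.060&0.023&0.0060\\
91&3&3.4&0.128&0.088&0.034&0.0090\\
91&5&9.5&0.195&0.134&0.057&0.015\\
91&7&19&0.245&0.168&0.11&0.039\\
91&10&38&0.277&0.203&0.29&0.113\\
\hline
50&3&21&0.128&0.088&0.051&0.019\\
50&5&57&0.195&0.134&0.22&0.086\\
\hline
20&1&36&0.045&0.031&0.0089&0.0046\\
20&2&143&0.088&0.060&0.067&0.037\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf Benchmark points:} The three points of Ref.~\cite{PT} lie in the range \eqref{eq:range}, and we test them directly with Eq.~\eqref{eq:Rbound}. All have $c\tau>10\um$. With SWSM charges and the abbreviation $\hat R=R\,(10\um/\ell_{ee})^2$, we find
\be
\begin{array}{lcccccc}
&\theta_S&\tan\beta&M_{Z'}&\mu&R&\hat R\\
{\rm BP1}:\ &0.175&2&18\MeV&0.60&0.37&4.5\cdot10^{-4}\\
{\rm BP2}:\ &0.175&10&91\MeV&0.95&0.023&7.6\cdot10^{-4}\\
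{\rm BP3}:\ &0.10&10&91\MeV&0.98&0.0078&2.5\cdot10^{-4}
\end{array}
\ee
A point is excluded if $\eta\hat R>B_0$. BP1 was already excluded by $\mu_{ZZ}$, while BP2 and BP3 pass the signal strength bounds.

In case M, BP2 exceeds the envelope by a factor of three and is excluded. The same conclusion holds for any $\eta>0.33$, so it tolerates a sizeable violation of monotonicity. BP3 lies on the boundary, and we do not claim to exclude it. In case W the envelope does not exclude BP2. It would be excluded in this case too if the tabulated limit at $91\MeV$ and $10\um$ is below $1.4\cdot10^{-4}$.

\section{Summary}

We have translated the CMS limit on $h\to AA\to4e$ into the bound \eqref{eq:main} on the scalar mixing angle in $U(1)$ extensions with a $Z'$ between 10 and $100\MeV$. The bound applies to arbitrary charges $z_\phi$ and $z_N$ and does not depend on the total Higgs width. For a short-lived $Z'$ it lowers the limit on $|\tan\theta_S|/\tan\beta$ from signal strengths by a factor of $4B_{ee}$ for an arbitrary selection efficiency. The factor is $15B_{ee}$ if the efficiency does not grow with the energy asymmetry, and the benchmark point BP2 of Ref.~\cite{PT} is then excluded.

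Both statements treat the CMS result as a limit on an event yield and use the envelope of Sect.~\ref{sect:input}. The signal strengths remain more constraining when the coupling to electrons is small, in particular near $z_N=2z_\phi\cos^2\theta_W$ and at large $\tan\beta$. For prompt decays the ATLAS search \cite{ATLASprompt} provides an independent constraint, which we have not compared with ours point by point. Inserting the tabulated CMS limits into Eq.~\eqref{eq:main} and minimizing over $\tau_0$ would sharpen the numbers given here.

\begin{thebibliography}{99}
\bibitem{Gopalakrishna} S.~Gopalakrishna, S.~Jung and J.~D.~Wells, Higgs boson decays to four fermions through an abelian hidden sector, arXiv:0801.3456.
\bibitem{Curtin} D.~Curtin, R.~Essig, S.~Gori and J.~Shelton, Illuminating dark photons with high-energy colliders, JHEP {\bf 02} (2015) 157, arXiv:1412.0018.
\bibitem{PT} Z.~P\'eli and Z.~Tr\'ocs\'anyi, Precision Higgs constraints in U(1) extensions of the standard model with a light $Z'$-boson, arXiv:2501.04388.
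\bibitem{SWSM} Z.~Tr\'ocs\'anyi, Super-weak force and neutrino masses, Symmetry {\bf 12} (2020) 107, arXiv:1812.11189.
\bibitem{Iwamoto} S.~Iwamoto, K.~Seller and Z.~Tr\'ocs\'anyi, Sterile neutrino dark matter in a U(1) extension of the standard model, JCAP {\bf 01} (2022) 035, arXiv:2104.11248.
\bibitem{Biekotter} T.~Biek\"otter and M.~Pierre, Higgs-boson visible and invisible constraints on hidden sectors, arXiv:2208.05505.
\bibitem{Ferber} T.~Ferber, A.~Grohsjean and F.~Kahlhoefer, Dark Higgs bosons at colliders, arXiv:2305.16169, Sect.~4.
\bibitem{Deppisch} F.~F.~Deppisch, S.~Kulkarni and W.~Liu, Searching for a light $Z'$ through Higgs production at the LHC, arXiv:1908.11741.
\bibitem{CMS4mu} CMS Collaboration, Model-independent search for pair production of new bosons decaying into muons in proton-proton collisions at $\sqrt s=13$ TeV, JHEP {\bf 12} (2024) 172, arXiv:2407.20425.
\bibitem{ATLASprompt} ATLAS Collaboration, Search for light neutral particles decaying promptly into collimated pairs of electrons or muons in $pp$ collisions at $\sqrt s=13$ TeV with the ATLAS detector, Eur. Phys. J. C {\bf 85} (2025) 335, arXiv:2407.09168.
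\bibitem{ATLASdisplaced} ATLAS Collaboration, Search for light long-lived neutral particles that decay to collimated pairs of leptons or light hadrons in $pp$ collisions at $\sqrt s=13$ TeV with the ATLAS detector, arXiv:2206.12181.
\bibitem{CMS4e} CMS Collaboration, Search for light pseudoscalar bosons, pair-produced in Higgs boson decays in the four-electron final state in proton-proton collisions at $\sqrt s=13$ TeV, arXiv:2511.19563. Tables: doi:10.17182/hepdata.159276.
\bibitem{PTgauge} Z.~P\'eli and Z.~Tr\'ocs\'anyi, Exclusion bounds for neutral gauge bosons, Phys. Rev. D {\bf 110} (2024) 015027, arXiv:2402.14786.
\bibitem{YR4} LHC Higgs Cross Section Working Group, Handbook of LHC Higgs cross sections: 4, arXiv:1610.07922.
\bibitem{Becker} K.~Becker {\it et al.}, Precise predictions for boosted Higgs production, arXiv:2005.07762.
\bibitem{ATLASnature} ATLAS Collaboration, A detailed map of Higgs boson interactions by the ATLAS experiment ten years after the discovery, Nature {\bf 607} (2022) 52, arXiv:2207.00092.
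\bibitem{ATLAS2026} ATLAS Collaboration, Combination of Higgs boson measurements at $\sqrt s=13$ TeV and their interpretations by the ATLAS experiment, arXiv:2608.07332.
\bibitem{ATLASinv} ATLAS Collaboration, Combination of searches for invisible decays of the Higgs boson using 139 fb$^{-1}$ of proton-proton collision data at $\sqrt s=13$ TeV collected with the ATLAS experiment, arXiv:2301.10731.
\end{thebibliography}

\end{document}
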